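\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Con}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\wedge}
\newcommand{\db}{\overline\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}_M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
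\numberwithin{equation}{section}

\title{Einstein-Hermitian generalized connections as pairs of ordinary connections, and the K\"ahler structure of their moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goto's theorem that the moduli space of Einstein-Hermitian generalized connections over a compact generalized K\"ahler manifold of symplectic type is a K\"ahler quotient whose smooth part is a K\"ahler manifold.
If the symplectic-type structure is given by $e^{b+i\omega}$, the two forms $b\pm\omega$ turn a generalized connection into two ordinary connections.
The symplectic form and the mean curvature then become sums of the classical ones, and the moment map identity reduces to the Atiyah-Bott integration by parts.
We also construct the holomorphic charts of the moduli space, without assuming irreducibility or the vanishing of obstructions.
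\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic reduction is the usual source of K\"ahler metrics on moduli spaces of connections.
Over a compact Riemann surface, Atiyah and Bott \cite{AB} identified the curvature with the moment map of the gauge group.
In higher dimensions this role passes to the contraction of the curvature with the K\"ahler form \cite{Do}, and Kobayashi \cite{Ko} obtained the K\"ahler metric on moduli of Einstein-Hermitian bundles from it.
Goto \cite{Go1} carried the picture over to generalized connections on generalized K\"ahler manifolds of symplectic type.
In this paper we reprove his theorem by showing that his moment map is the sum of two classical ones.

Let $(M,\J,\J_\psi)$ be a compact generalized K\"ahler manifold, where $\psi=e^{b+i\omega}$ for a real closed $2$-form $b$ and a symplectic form $\omega$.
A generalized Hermitian connection on a Hermitian bundle $(E,h)$ is a sum $\D=D^A+V$ of a Hermitian connection and a $u(E)$-valued vector field.
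Goto defines its curvature through the action of $V$ on the spinor $\psi$, and extracts from it a Hermitian endomorphism $\K(\D)$, the mean curvature.
We attach to $\D$ the ordinary Hermitian connections
\[
D^\pm=D^A+\iota_V(b\pm\omega),
\]
with curvatures $F^\pm$. In the same way $e=v+\theta\in TM\oplus T^*M$ gives two covectors $e^\pm=\theta+\iota_v(b\pm\omega)$.
Write $\Lambda$ for contraction with $\omega$. Our proof rests on two pointwise identities.

\smallskip
{\sc Proposition \ref{prop:split}.} {\it One has}
\[
\langle\J_\psi e_1,e_2\rangle=-\frac14\Lambda(e_1^+\w e_2^++e_1^-\w e_2^-),
\qquad
\K(\D)=\frac1{4i}\Lambda(F^++F^-).
\]

Thus, as a symplectic space with a gauge action, the space $\Con$ of generalized Hermitian connections is the product of two copies of the space of ordinary ones, and $\K$ is the moment map of the diagonal action.
The structure $\J$ supplies the complex structure of $\Con$ and the subset $\Con^{\hol}$ of connections that make $E$ generalized holomorphic.
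Let $\M$ be the space of gauge classes of those $\D\in\Con^{\hol}$ with $\K(\D)=\lambda\,\id_E$. We obtain the main theorem of \cite{Go1}, Theorem 6.8 there.

\smallskip
{\sc Theorem \ref{thm:main}} (short form). {\it The space $\M$ is the K\"ahler quotient of $\Con^{\hol}$ by the unitary gauge group. Its smooth part is a finite dimensional K\"ahler manifold.}
\smallskip

The argument of \cite{Go1} differentiates the spinor-valued curvature.
It needs an integration by parts formula for the spinor pairing, two formulas comparing this pairing with that of $TM\oplus T^*M$, and a variation formula whose extra term must be shown to drop out.
It then introduces an elliptic deformation complex and refers to the Kuranishi method for coordinates.
Here all of the spinor calculus is replaced by Proposition \ref{prop:split}, in which the curvature is evaluated once, and the moment map identity takes one line.
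The new deformation complex is not needed either.
We take the quotient first and impose integrability afterwards, so we never need $\Con^{\hol}$ to be a manifold.
No result of \cite{Go1} is used.

The closest precedent for Proposition \ref{prop:split} is due to Hitchin \cite[\S3.3]{Hi}, who rewrote the equation for co-Higgs bundles on an ordinary K\"ahler manifold as an average of two curvatures.
For general generalized K\"ahler manifolds he proposed an equation built from the two Chern connections of the bihermitian structure.
Hu, Moraru and Seyyedali \cite{HMS} studied that equation, and Goto \cite{Go2} points out that it differs from his own in general.
Our pair $D^\pm$ is not the bihermitian pair: it depends on $\psi$ alone, and $D^\pm$ need not be Chern connections.
That each splitting of $TM\oplus T^*M$ yields an ordinary connection was noted by Gualtieri \cite[\S3]{Gu2}.
What we add is the choice of the splittings $b\pm\omega$, and the fact that they decompose both the symplectic form and Goto's mean curvature.
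The passage from a moment map to K\"ahler charts follows the classical method of \cite{HKLR,Ko,Mi,DK}; see also \cite{Kr} for flat Lie algebroid connections and \cite{Fa} for orbit type strata.
We claim no novelty for that method, and include it to make the proof complete.

Section 2 fixes conventions.
In Section 3 we recall the mean curvature and prove Proposition \ref{prop:split}.
Section 4 describes the complex gauge action.
In Section 5 we deduce the moment map identity and state the theorem in full.
Section 6 constructs the charts and finishes the proof.

\section{Generalized K\"ahler structures of symplectic type}

Let $M$ be a compact connected manifold of dimension $2n$, and put $\TT=TM\oplus T^*M$.
This bundle has a pairing and an action on forms, given by
\[
\langle v_1+\theta_1,v_2+\theta_2\rangle=\tfrac12\bigl(\theta_1(v_2)+\theta_2(v_1)\bigr),
\qquad (v+\theta)\cdot\Phi=\iota_v\Phi+\theta\w\Phi .
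\]
A {\it generalized complex structure} is an orthogonal endomorphism $\J$ of $\TT$ with $\J^2=-1$ whose $(-i)$-eigenbundle $L$ is closed under the Courant bracket \cite{Gu1}.
We write $e^{0,1}$ for the component of $e$ in $\overline L$.
The identification $\overline L\cong L^*$ by $2\langle\ ,\ \rangle$ gives the Lie algebroid differential $\db$ on $\w^\bullet\overline L$, with $\db f=(df)^{0,1}$.

Fix a real closed $2$-form $b$ and a symplectic form $\omega$, and set $\psi=e^{b+i\omega}$.
Let $\J_\psi$ be the generalized complex structure whose $(-i)$-eigenbundle is the annihilator of $\psi$.\footnote{In \cite{Go2} the sign of $\omega$ is reversed. As $\omega$ is arbitrary, this makes no difference.}
Then
\begin{equation}\label{eq:Jpsi}
(\J_\psi e)\cdot\psi=i\,e\cdot\psi\qquad(e\in\TT).
\end{equation}
We assume throughout that $(\J,\J_\psi)$ is a {\it generalized K\"ahler structure of symplectic type}.
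This means that $\J$ commutes with $\J_\psi$ and that $G(e_1,e_2)=-\langle\J\J_\psi e_1,e_2\rangle$ is positive definite.

For a $2$-form $\gamma$, define $\Lambda\gamma$ by $(\Lambda\gamma)\,\omega^n=n\,\gamma\w\omega^{n-1}$.
For a $1$-form $\alpha$, expanding $\iota_v(\alpha\w\omega^n)=0$ gives
\begin{equation}\label{eq:Lambda}
\Lambda(\alpha\w\iota_v\omega)=\alpha(v).
\end{equation}
The spinor pairing $\langle\Phi,\overline\psi\rangle_s$ of a form $\Phi$ with $\overline\psi$ is the top degree part of $\Phi\w e^{-b+i\omega}$.
We orient $M$ by $\vol=i^{-n}\langle\psi,\overline\psi\rangle_s=2^n\omega^n/n!$.
The component of $\Phi$ along $\psi$, in the eigenspace decomposition of forms under $\J_\psi$, has coefficient
$\pi(\Phi)=\langle\Phi,\overline\psi\rangle_s/\langle\psi,\overline\psi\rangle_s$.
Since $\psi\w e^{-b+i\omega}=e^{2i\omega}$, a function $f$ and a $2$-form $\gamma$ satisfy
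\begin{equation}\label{eq:pi}
\pi\bigl((f+\gamma)\w\psi\bigr)=f+\frac1{2i}\Lambda\gamma .
\end{equation}

\section{Einstein-Hermitian generalized connections}

\subsection{The mean curvature}

Let $(E,h)$ be a Hermitian vector bundle on $M$, and let $u(E)$ be its bundle of skew-Hermitian endomorphisms.
A {\it generalized Hermitian connection} is an operator
\[
\D=D^A+V:\ C^\infty(E)\longrightarrow C^\infty(E\otimes\TT),
\]
where $D^A$ is a Hermitian connection and $V=\sum_jV_j\otimes v_j$ is a section of $u(E)\otimes TM$.
These operators form an affine space $\Con$ over $W=C^\infty(u(E)\otimes\TT)$.
The unitary gauge group $\G$ acts by $u\cdot\D=u\D u^{-1}$.
An element $\xi$ of its Lie algebra $\g=C^\infty(u(E))$ generates the vector field $-\D\xi$, where $\D\xi=D^A\xi+[V,\xi]$.
We write $\iota_V=\sum_jV_j\,\iota_{v_j}$.

\begin{definition}[\cite{Go1}]
The {\it curvature} of $\D$ is the $\End E$-valued form
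\[
\F(\D)=F_A\w\psi+d^A(\iota_V\psi)+\iota_V\iota_V\psi .
\]
The last term equals $\frac12\sum_{j,l}[V_j,V_l]\,v_j\cdot v_l\cdot\psi$, written $\frac12[V\cdot V]\cdot\psi$ in \cite{Go1}.
The {\it mean curvature} $\K(\D)$ is the Hermitian part of $\pi(\F(\D))$.
We call $\D$ {\it Einstein-Hermitian} if $\K(\D)=\lambda\,\id_E$ for a real constant $\lambda$.
\end{definition}

\subsection{The two ordinary connections}

For $e=v+\theta\in\TT$ put $e^\pm=\theta+\iota_v(b\pm\omega)$.
As $\omega$ is nondegenerate, $e\mapsto(e^+,e^-)$ is an isomorphism $\TT\to T^*M\oplus T^*M$.
Applying it to the factor $\TT$ turns $\D$ into the pair of Hermitian connections
\[
D^\pm=D^A+\iota_V(b\pm\omega).
\]
The map $\D\mapsto(D^+,D^-)$ is an affine, $\G$-equivariant bijection from $\Con$ onto the space of all such pairs.
Its linear part is $a\mapsto(a^+,a^-)$, and $(\D\xi)^\pm=D^\pm\xi$.
Let $F^\pm$ be the curvature of $D^\pm$.

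\begin{proposition}\label{prop:split}
For $e_1,e_2\in\TT$ and $\D\in\Con$,
\begin{align}
\langle\J_\psi e_1,e_2\rangle&=-\frac14\Lambda(e_1^+\w e_2^++e_1^-\w e_2^-),\label{eq:pair}\\
\K(\D)&=\frac1{4i}\Lambda(F^++F^-).\label{eq:K}
\end{align}
\end{proposition}

\begin{proof}
Let $e_j=v_j+\theta_j$, and put $\alpha_j=\theta_j+\iota_{v_j}b$ and $\beta_j=\iota_{v_j}\omega$, so that $e_j^\pm=\alpha_j\pm\beta_j$.
Since $b$ is skew, \eqref{eq:Lambda} gives
\[
2\langle e_1,e_2\rangle=\alpha_1(v_2)+\alpha_2(v_1)=\Lambda(\alpha_1\w\beta_2+\alpha_2\w\beta_1).
\]
We have $e_1\cdot\psi=(\alpha_1+i\beta_1)\w\psi$.
By \eqref{eq:Jpsi}, applying $\J_\psi$ to $e_1$ therefore replaces $(\alpha_1,\beta_1)$ by $(-\beta_1,\alpha_1)$.
Hence $2\langle\J_\psi e_1,e_2\rangle=-\Lambda(\alpha_1\w\alpha_2+\beta_1\w\beta_2)$, which is \eqref{eq:pair}.

Next put $\nabla=D^A+\iota_Vb$ and $\phi=\iota_V\omega$, so that $D^\pm=\nabla\pm\phi$.
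Let $B=b+i\omega$ and $\tau=\iota_VB$. For a $2$-form $\gamma$ write $\gamma(V,V)=\sum_{j,l}V_jV_l\,\gamma(v_j,v_l)$.
Then
\[
\iota_V\psi=\tau\w\psi,\qquad \iota_V\iota_V\psi=\bigl(\tau\w\tau-B(V,V)\bigr)\w\psi .
\]
As $d\psi=0$, we get $\F(\D)=\bigl(F_A+d^A\tau+\tau\w\tau-B(V,V)\bigr)\w\psi$.
The first three terms are the curvature of $D^A+\tau=\nabla+i\phi$, namely $F_\nabla+i\,d^\nabla\phi-\phi\w\phi$.
So \eqref{eq:pi} gives
\[
\pi(\F(\D))=\Bigl[\frac1{2i}\Lambda(F_\nabla-\phi\w\phi)-i\,\omega(V,V)\Bigr]+\Bigl[\frac12\Lambda\,d^\nabla\phi-b(V,V)\Bigr].
\]
Each of $F_\nabla$, $d^\nabla\phi$, $\phi\w\phi$, $\omega(V,V)$ and $b(V,V)$ takes values in $u(E)$, the last three being real combinations of commutators.
Thus the first bracket is the Hermitian part.
By \eqref{eq:Lambda} we have $\omega(V,V)=\Lambda(\phi\w\phi)$, and so
\[
\K(\D)=\frac1{2i}\Lambda(F_\nabla+\phi\w\phi).
\]
Now \eqref{eq:K} follows from $F^\pm=F_\nabla\pm d^\nabla\phi+\phi\w\phi$.
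\end{proof}

Integrating the trace of \eqref{eq:K} shows that the constant $\lambda$ is determined by $c_1(E)$, the rank of $E$ and $[\omega]$.
We fix this value from now on.

\section{Generalized holomorphic structures}

Let $J$ be the complex structure on $W$ given by the action of $\J$ on the factor $\TT$.
The map $a\mapsto a^{0,1}$ identifies $(W,J)$ with the complex vector space $C^\infty(\End E\otimes\overline L)$, and we use this identification freely.
Accordingly, $\D\mapsto\db^{\D}:=\D^{0,1}$ identifies $\Con$ with the complex affine space of all operators $C^\infty(E)\to C^\infty(E\otimes\overline L)$ that satisfy the Leibniz rule for $\db$.

The complex gauge group $\G^\C$ acts on these operators by conjugation.
This action on $\Con$ is holomorphic and extends that of $\G$.
For $\xi,\eta\in\g$, the vector field generated by $\xi+i\eta$ is
\begin{equation}\label{eq:inf}
-\db^{\D}(\xi+i\eta)=-\D\xi-J\D\eta .
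\end{equation}

The operator $\db^\D$ is a {\it generalized holomorphic structure} if $(\db^\D)^2=0$ \cite{Gu1,Gu2}.
The set $\Con^{\hol}$ of such $\D$ is $\G^\C$-invariant.
If $\D_0\in\Con^{\hol}$ has operator $\db_0$, then $\D_0+a$ lies in $\Con^{\hol}$ exactly when
\begin{equation}\label{eq:MC}
Q(a):=\db_0a+a\w a=0 .
\end{equation}
So $\Con^{\hol}$ is a complex analytic subset of $\Con$, the zero set of a holomorphic quadratic map.

\section{The mean curvature as moment map}

For $a_1,a_2\in W$ and $\xi,\eta\in\g$ define
\[
g(a_1,a_2)=-\int_M\tr G(a_1,a_2)\,\vol,\qquad (\xi,\eta)=-\int_M\tr(\xi\eta)\,\vol ,
\]
and let $\D^*$ be the formal adjoint of $\D:\g\to W$ for these inner products.
The metric $g$ is $J$-invariant, and its fundamental form is
\[
\Omega(a_1,a_2)=g(Ja_1,a_2)=-\int_M\tr\langle\J_\psi a_1,a_2\rangle\,\vol .
\]
Since $g,J,\Omega$ are constant, they form a K\"ahler structure on $\Con$. It is $\G$-invariant, and it is the one used in \cite{Go1}.
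By \eqref{eq:pair},
\begin{equation}\label{eq:Omega}
\Omega(a_1,a_2)=\frac14\sum_\pm\int_M\Lambda\tr(a_1^\pm\w a_2^\pm)\,\vol .
\end{equation}

\begin{proposition}\label{prop:mu}
The equivariant map $\mu(\D)=-i(\K(\D)-\lambda\,\id_E)\in\g$ is a moment map for the action of $\G$:
\[
(d\mu_\D(a),\xi)=\Omega(-\D\xi,a)\qquad(a\in W,\ \xi\in\g).
\]
Equivalently, $d\mu_\D=\D^*J$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $\mu=-\frac14\Lambda(F^++F^-)+i\lambda\,\id_E$. This is equivariant, and $F^\pm$ has derivative $d^{D^\pm}a^\pm$.
As $\omega$ is closed, Stokes' theorem gives
\[
(d\mu_\D(a),\xi)=\frac14\sum_\pm\int_M\Lambda\tr(\xi\,d^{D^\pm}a^\pm)\,\vol
=-\frac14\sum_\pm\int_M\Lambda\tr(D^\pm\xi\w a^\pm)\,\vol .
\]
By \eqref{eq:Omega}, the right side is $\Omega(-\D\xi,a)=g(Ja,\D\xi)$.
\end{proof}

The moduli space of Einstein-Hermitian generalized connections is
\[
\M=\{\D\in\Con^{\hol}\mid\K(\D)=\lambda\,\id_E\}/\G .
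\]
The stabilizer of $\D$ is the unitary group of the $*$-algebra of endomorphisms $\zeta$ with $\D\zeta=0$.
This algebra is finite dimensional, because its elements are $D^+$-parallel.
So the stabilizer is a compact connected Lie group, with Lie algebra $\ker\D\subset\g$.
Let $\M_m\subset\M$ consist of the classes with $m$-dimensional stabilizer; thus $\M_1$ is the irreducible locus.

\begin{theorem}\label{thm:main}
Let $(M,\J,\J_\psi)$ be a compact generalized K\"ahler manifold of symplectic type, and let $(E,h)$ be a Hermitian vector bundle on $M$.
\begin{enumerate}
\item[\rm(1)] The moduli space $\M$ is the K\"ahler quotient $(\Con^{\hol}\cap\mu^{-1}(0))/\G$.
\item[\rm(2)] Each $\M_m$ is a Hausdorff complex space, locally of finite dimension. On its regular points, $(g,J,\Omega)$ induces a K\"ahler structure.
\end{enumerate}
In particular, the smooth part of $\M$ is a finite dimensional K\"ahler manifold.
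\end{theorem}

Here ``induces'' means that $g,J,\Omega$ are applied to the lifts of tangent vectors that are orthogonal to the gauge orbits.
Complex spaces are taken to be reduced, and the dimension may vary between components.
The {\it smooth part} of $\M$ consists of the regular points of the spaces $\M_m$ near which $m$ is constant on $\M$.
Remark \ref{rem:smooth} compares this with the differentiable notion of a smooth point.

\section{K\"ahler charts on the moduli space}

Fix $k\ge n+2$. In this section $\Con$ and $W$ are completed in the Sobolev norm $L^2_k$, and $\G,\G^\C,\g$ in $L^2_{k+1}$.
Then $\mu$ and $Q$ are polynomial maps with values in $L^2_{k-1}$, and $\G^\C$ acts holomorphically.
Orthogonality refers to the $L^2$ products of Section 5.

We use the Sobolev theorems, the implicit function theorem in Hilbert spaces and the linear elliptic estimates (see the appendix of \cite{DK}).
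We also use two further standard facts.
A $C^{2,\alpha}$ solution of a smooth elliptic system of second order is smooth.
The common zero set of any family of holomorphic functions on a finite dimensional complex manifold is an analytic subset \cite{Ch}.

\begin{lemma}\label{lem:proper}
If $\D_j$ and $u_j\cdot\D_j$ converge in $\Con$, where $u_j\in\G$, then $(u_j)$ has a convergent subsequence.
If $\D$ and $u\cdot\D$ are smooth, then so is $u$.
\end{lemma}

\begin{proof}
Write $D_j^+=\nabla+\alpha_j$ and $(u_j\cdot\D_j)^+=\nabla+\alpha_j'$ for a fixed smooth connection $\nabla$.
Then $\nabla u_j=u_j\alpha_j-\alpha'_ju_j$.
The $u_j$ are unitary, so this equation bounds them successively in $L^2_1,\dots,L^2_{k+1}$.
A subsequence converges in $L^2_k$, and then by the equation in $L^2_{k+1}$.
The same equation gives the last assertion.
\end{proof}

Hence $\N=\mu^{-1}(0)/\G$ is Hausdorff and contains $\M$, which we give the induced topology.
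Define $\N_m\subset\N$ by the dimension of the stabilizer, as before.

\begin{lemma}\label{lem:hodge}
Let $\mu(\D)=0$ and put $H_\D=\ker\D^*\cap\ker\D^*J$.
The operator $\Delta=\D^*\D$ is an isomorphism between the orthogonal complements of $\ker\D$ in $L^2_{k+1}$ and in $L^2_{k-1}$.
There are orthogonal decompositions
\[
W=\D\g\oplus J\D\g\oplus H_\D,\qquad \ker d\mu_\D=\D\g\oplus H_\D .
\]
The projection $P_\D$ onto $H_\D$ commutes with $J$, and $\Omega(x,y)=\Omega(P_\D x,P_\D y)$ for $x,y\in\ker d\mu_\D$.
\end{lemma}

\begin{proof}
The symbol of $\Delta$ at a covector $\theta$ is the scalar $G(\theta,\theta)$, and changing $\D$ alters $\Delta$ by a compact operator.
So $\Delta$ is Fredholm of index zero. Its kernel is $\ker\D$ and its image is orthogonal to $\ker\D$, which gives the first claim.

Since $\mu$ vanishes on the orbit of $\D$, we have $\D^*J\D=d\mu_\D\circ\D=0$. Thus $\D\g\perp J\D\g$.
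Given $a\in W$, solve $\Delta\xi=\D^*a$ and $\Delta\eta=-\D^*Ja$. Then $a-\D\xi-J\D\eta\in H_\D$.
This proves the first decomposition.
The remaining claims follow because $H_\D$ and $\D\g\oplus J\D\g$ are $J$-invariant, and $\ker d\mu_\D=(J\D\g)^\perp$.
\end{proof}

Now fix a smooth $\D_0\in\Con^{\hol}\cap\mu^{-1}(0)$, with stabilizer $\Gamma$ of dimension $m$.
Put $H=H_{\D_0}$, and let $H^\Gamma$ be its complex subspace of $\Gamma$-fixed vectors.

\begin{lemma}\label{lem:chart}
There are a ball $U$ about $0$ in $H^\Gamma$ and a smooth map $\eta:U\to\g$, with $\eta(0)=0$, such that
\[
s(a)=e^{i\eta(a)}\cdot(\D_0+a)
\]
lies in $\mu^{-1}(0)$, and $a\mapsto[s(a)]$ is a homeomorphism of $U$ onto an open subset of $\N_m$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $(\ker\D_0)^\perp$, and put $\g_0=\Pi\g$. Consider the $\Gamma$-equivariant map
\[
\Theta:\g_0\times\g_0\times H\to\Con,\qquad \Theta(\xi,\eta,a)=e^\xi e^{i\eta}\cdot(\D_0+a).
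\]
By \eqref{eq:inf}, its derivative at the origin is $-\D_0\xi-J\D_0\eta+a$.
By Proposition \ref{prop:mu}, the $\eta$-derivative of $\Pi\mu(\Theta(0,\eta,a))$ at the origin is $\D_0^*J(-J\D_0)=\Delta$.
Both are isomorphisms, by Lemma \ref{lem:hodge}.
So there are $\Gamma$-invariant balls $O_1\subset\g_0$ and $O_2\subset H$ with two properties.
The map $\Theta$ is a diffeomorphism of $O_1\times O_1\times O_2$ onto an open set $O$.
For each $a\in O_2$, the equation $\Pi\mu(\Theta(0,\eta,a))=0$ has a unique solution $\eta(a)\in O_1$, which depends smoothly on $a$.

The map $s(a)=\Theta(0,\eta(a),a)$ is $\Gamma$-equivariant, by uniqueness.
As $\mu^{-1}(0)$ is $\G$-invariant, every zero of $\mu$ in $O$ has the form
\begin{equation}\label{eq:normal}
e^\xi\cdot s(a),\qquad \xi\in O_1,\ a\in O_2,
\end{equation}
where $\xi$ and $a$ are components of $\Theta^{-1}$.

The set $\exp(O_1)\Gamma$ is a neighbourhood of $\Gamma$ in $\G$.
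By Lemma \ref{lem:proper} we can therefore shrink $O_2$ so that $u\cdot s(a)=s(a')$ forces $u=e^\xi\gamma$, with $\xi\in O_1$ and $\gamma\in\Gamma$.
Then $e^\xi\cdot s(\gamma a)=s(a')$, and the injectivity of $\Theta$ gives $\xi=0$ and $a'=\gamma a$.
Thus the stabilizer of $s(a)$ is that of $a$ in $\Gamma$.
As $\Gamma$ is connected, it has dimension $m$ exactly when $a\in U:=O_2\cap H^\Gamma$.
Moreover, distinct points of $U$ give distinct orbits.

Let $a\in U$. The group $\Gamma$ fixes $\D_0$ and $s(a)$, hence every $\D$ on the segment between them.
For $\xi\in\ker\D_0$ we then have $\D\xi=0$, so $(\mu,\xi)$ is constant on the segment by Proposition \ref{prop:mu}.
Together with $\Pi\mu(s(a))=0$, this gives $\mu(s(a))=0$.

By \eqref{eq:normal}, $a\mapsto[s(a)]$ is thus a bijection from $U$ onto the intersection of $\N_m$ with the open image of $O\cap\mu^{-1}(0)$ in $\N$.
Its inverse is induced by the last component of $\Theta^{-1}$, and so is continuous.
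\end{proof}

\begin{lemma}\label{lem:kahler}
The form $s^*\Omega$ is a K\"ahler form on $U$.
The transition maps between these charts of $\N_m$ are holomorphic and preserve the K\"ahler forms.
\end{lemma}

\begin{proof}
Let $a\in U$, $\D=s(a)$ and $w=e^{i\eta(a)}$.
The lift of $v\in H^\Gamma$ orthogonal to the orbit is $\kappa_a(v)=P_\D\,ds_a(v)$.
By \eqref{eq:inf}, $ds_a(v)$ differs from $wvw^{-1}$ by an element of $\D\g\oplus J\D\g$.
Hence $\kappa_a(v)=P_\D(wvw^{-1})$, which is complex linear in $v$.

The map $\kappa_a$ is also injective.
If $\kappa_a(v)=0$, then $ds_a(v)=\D\xi$ by Lemma \ref{lem:hodge}, and we may take $\xi\in\g_0$ because $\ker\D=\ker\D_0$.
Then the derivative of $\Theta$ at $(0,\eta(a),a)$ kills $(\xi,d\eta_a(v),v)$, so $v=0$.

By Lemma \ref{lem:hodge}, $s^*\Omega(v_1,v_2)=\Omega(\kappa_av_1,\kappa_av_2)$.
So $s^*\Omega$ is positive and of type $(1,1)$, with metric $g(\kappa_av_1,\kappa_av_2)$.
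It is closed because $\Omega$ is.

Let $s'$ be a second chart, and suppose that $u\cdot s(a)=s'(a')$.
For $x$ near $a$, \eqref{eq:normal} gives $u\cdot s(x)=e^{\xi(x)}\cdot s'(t(x))$, where $\xi$ and $t$ are smooth and $\xi(a)=0$.
Here $t$ is the transition map.
Differentiating at $a$ and projecting to $H_{s'(a')}$, we find
\[
u\,\kappa_a(v)\,u^{-1}=\kappa'_{a'}(dt_a(v)).
\]
Therefore $dt_a$ is complex linear and isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:mu}, together with the description \eqref{eq:MC} of $\Con^{\hol}$.

For (2), take the chart above at a point $[\D_0]\in\M_m$.
Since $\Con^{\hol}$ is $\G^\C$-invariant, $s(a)$ belongs to it exactly when $a$ lies in
\[
Z=\{a\in U\mid Q(a)=0\}.
\]
By \eqref{eq:inf}, $H=\ker\db_0^{\,*}$.
The symbol of $\db_0$ at a real covector $\theta\ne0$ is the wedge product with $\theta^{0,1}\neq0$.
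So $(\db_0^{\,*},\db_0)$ has injective symbol on $W$.
By the elliptic estimate, $dQ_0=\db_0|_{H^\Gamma}$ has finite dimensional kernel and closed image.
Let $q$ be a bounded complex linear projection onto this image.
After shrinking $U$, the implicit function theorem makes $N=(qQ)^{-1}(0)$ a finite dimensional complex submanifold of $U$.
The set $Z$ is cut out in $N$ by the holomorphic functions $\ell\circ Q$, where $\ell$ runs over the bounded linear functionals.
So $Z$ is an analytic subset of $N$.

Each $a\in Z$ is smooth, by elliptic regularity for $\db_0^{\,*}a=0$, $\db_0a=-a\w a$.
The section $\eta(a)\in C^{2,\alpha}$ solves the second order system $\mu(e^{i\eta}\cdot(\D_0+a))=0$.
Its principal part depends only on the value of $\eta$, and is that of $\Delta$ at $\eta=0$.
It is therefore elliptic when $U$ is small, and $s(a)$ is smooth.
By Lemmas \ref{lem:proper} and \ref{lem:chart}, $a\mapsto[s(a)]$ identifies $Z$ with an open subset of $\M_m$.

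By Lemma \ref{lem:kahler}, these models glue holomorphically and make $\M_m$ a complex space.
The regular points of $Z$ form complex submanifolds of $U$.
On them $s^*\Omega$ restricts to a K\"ahler form, which is independent of the chart.
The formulas in the proof of Lemma \ref{lem:kahler} show that this is the structure induced by $(g,J,\Omega)$.
The smooth part of $\M$ is a disjoint union of open subsets of these K\"ahler manifolds.
\end{proof}

\begin{remark}\label{rem:smooth}
The text of \cite{Go1} does not define the smooth part, but treats it as the locus where the solutions form a manifold and a slice gives coordinates on the quotient.
Suppose that near $\D_0$ the solutions form a real submanifold of $\Con$, on which the stabilizers have constant dimension.
By \eqref{eq:normal} this submanifold is locally $O_1\times Z$, so $Z$ is a real submanifold.
Its tangent spaces are complex on the dense set of regular points, and hence everywhere.
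Thus $Z$ is a complex submanifold, and $[\D_0]$ lies in the smooth part as defined here.
In particular, Theorem \ref{thm:main} requires neither irreducibility nor the vanishing of an obstruction space.
\end{remark}

\end{document}
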